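# ENUMERATING RATIONAL CURVES ON AN ARBITRARY RATIONAL SURFACE

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. The fibration method on a surface with boundary
3. The reducible fibers
4. The general recursion
5. Particular surfaces

## 1. Introduction

### 1.1. Statement of the problem

Fix a smooth complex projective rational surface $S$ and a divisor class $D$ with
$$r_0(D):=-(K_S\cdot D)-1\ge 1 .$$
Finitely many irreducible rational curves in $|D|$ contain $r_0(D)$ general points; call their number $N(D)$. Caporaso and Harris [CH2] posed the problem of finding $N(D)$ on any such surface, and their main theorem is a recursion for the Hirzebruch surface $\mathbb F_3$. We give a recursion for every $S$ and every such $D$, with no assumption on $-K_S$ or on the position of the points blown up.

### 1.2. Terminology and notation

A *pair* $(S,B)$ is a smooth projective rational surface with a reduced simple normal crossings curve $B$, possibly empty. The singular points of $B$ are its *corners*. A *contact* is a symbol $v=(E,k)$, where $E$ is a component of $B$ and $k\ge1$.

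Degrees are taken with respect to a very ample class $H$ on the surface we start from, and with respect to its pullback on blow-ups. Exceptional curves will always belong to the boundary. Thus the curves of bounded degree outside the boundary form a bounded family.

Put $\Lambda=\operatorname{Pic}S\oplus\bigoplus_v\mathbb Zv$. For $\beta\in\Lambda$, let $m_v(\beta)$ be the coefficient of $v$, and let $(L\cdot\beta)$ be the intersection of $L$ with the divisor class of $\beta$. A *type* is an element $\alpha=D+\sum m_vv$ with $D^2\ge0$, $\deg D>0$, all $m_v\geq0$, and $\sum_k k\,m_{(E,k)}=(E\cdot D)$ for every $E$. We set
$$r(\alpha)=-(K_S\cdot D)-1-\sum (k-1)\,m_{(E,k)} .$$
By the Hodge index theorem there are finitely many types of bounded degree. Maps are always counted with weight $1/|\mathrm{Aut}|$.

### 1.3. Methods and results

Kontsevich's formula for the plane [KM] was extended to blow-ups at general points by Göttsche and Pandharipande [GP]. After [CH1] and [CH2], Vakil [V] treated every $\mathbb F_n$ in every genus, and D. Coventry extended the fibration method to $\mathbb F_n$. Formulas of Kontsevich's shape for Hirzebruch surfaces were obtained tropically by Franz and Markwig [FM] and by Ebrahimian [E]. Mikhalkin [M] treated all toric surfaces. Certain other surfaces with one distinguished negative curve are covered by [V] and [SS].

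For virtual counts there are a WDVV recursion relative to a smooth divisor [FW] and a reconstruction theorem for all normal crossings pairs [MR]. Virtual counts generally differ from $N(D)$, as happens already on $\mathbb F_2$ [AB].

We follow the plan of [CH2], which is to calculate intersection numbers on the total space of the family of curves through $r_0(D)-1$ points. The difficulty on an arbitrary surface is to describe the reducible fibers. We show that, on a suitable blow-up, the part of a fiber that does not move with the points is a tree of branched covers, ramified only over the corners of a boundary curve. We call such a tree a *bridge*. We determine which bridges occur and with what multiplicities. The results are as follows.

* On every rational surface, $N(D)$ and its analogues with tangency conditions satisfy an explicit recursion on the number of points (the Theorem in 4.2). Its coefficients are built from Hurwitz numbers of genus zero. Its only geometric input is the configuration of a finite set of rigid curves of degree less than $\deg D$ (Corollary 7).
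* If $S$ has a nonzero vector field, one explicit configuration serves for all $D$ (Corollary 8). On $\mathbb F_3$ there is a single bridge, and we recover the main theorem of [CH2].

On a general $S$ the rigid curves have to be supplied: the recursion does not find them. One might hope to get by with the classes of the negative curves, but we show that these do not determine $N(D)$. Nor can Hurwitz numbers be avoided, since each of them is an explicit multiple of some $N(D)$.

### 1.4. Contents of this paper

Section 2 constructs the family. Section 3 classifies and counts its reducible fibers. Section 4 chooses the boundary and proves the recursion. Section 5 contains the special cases and examples.

## 2. The fibration method on a surface with boundary

### 2.1. Free curves

Write $T=T_S(-\log B)$. For a nonconstant $f:\mathbb P^1\to S$ with image not in $B$, let
$$\mathcal N_f=\operatorname{coker}\bigl(T_{\mathbb P^1}(-\log f^{-1}B)\to f^*T\bigr).$$
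Call $f$ *free* if $\mathcal N_f$ is globally generated, that is, if $\mathcal N_f/\text{torsion}$ has nonnegative degree. This line bundle is compatible with finite covers, so freeness depends only on the image. An irreducible rational curve not in $B$ is *rigid* if it is not free.

The map $f$ has type $\alpha=D+\sum m_vv$ if it has class $D$, misses the corners, and $f^*E$ has exactly $m_{(E,k)}$ points of multiplicity $k$. Let $V(\alpha)$ be the stack of free maps of type $\alpha$, up to reparametrization.

**Lemma 1.** *(a) A pair has finitely many rigid curves of bounded degree.*

*(b) $V(\alpha)$ is empty, or smooth of dimension $r(\alpha)\ge1$. Evaluation at a point of contact with $E$ is a smooth map to $E$. The map from the universal curve to $S$ is smooth over $S\setminus B$.*

*Proof.* (a) Rigidity is a constructible condition. If the claim failed, there would be a dominant family $F:\mathbb P^1\times U\to S$ of non-free maps over a smooth curve $U$. Shrink $U$ until $F^{-1}(B)_{\rm red}$ is étale over it. The logarithmic differential of $F$ then gives a section of $\mathcal N_f$ for each member $f$. By generic smoothness this section is not torsion for general $f$, a contradiction.

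(b) Deformations preserving the type have tangent space $H^0(\mathcal N_f)$ and obstructions in $H^1(\mathcal N_f)$. The sheaf $\mathcal N_f$ has degree $r(\alpha)-1$, and its fiber at a contact point is the tangent line of $E$. All the assertions now follow from global generation. ∎

In particular, a general member of $V(\alpha)$ avoids a given finite set and is transverse to a given curve not in $B$.

Let $r=r(\alpha)$. Define $N(\alpha)$ as the degree of the evaluation map to $S^r$ from the space of members of $V(\alpha)$ with $r$ marked points. For $v=(E,k)$, define $N_v(\alpha)$ as the degree of the evaluation map to $S^{r-1}\times E$ from the space of members with $r-1$ marked points and a chosen point of contact $v$. Both numbers are zero if $V(\alpha)$ is empty.

For $B=\emptyset$ and $\alpha=D$ we recover $N(D)$. Indeed, a rational curve through a general point is free, and the image of a multiple cover cannot contain $r_0(D)$ general points.

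An *enlargement* of $(S,B)$ is a pair $(S',B')$ with a birational morphism $\mu:S'\to S$ such that $B'$ contains $\mu^{-1}(B)$ and all exceptional curves. We identify the components of $B$ with their strict transforms, and put
$$\alpha'=\mu^*D+\sum m_vv+\sum_{E\ \rm new}(\mu^*D\cdot E)\,(E,1).$$
If a coefficient is negative, then $V(\alpha)$ is empty and we discard $\alpha$. Otherwise Lemma 1 identifies dense open parts of $V(\alpha)$ and $V(\alpha')$. So enlargement preserves $r$, $N$ and $N_v$.

### 2.2. Objects and morphisms

Fix a type $\alpha$ with class $D$ and $r=r(\alpha)\ge1$, and general points $p=(p_1,\dots,p_{r-1})$. Let $\mathcal M$ be the stack of basic stable logarithmic maps $f:Y\to(S,B)$ of genus $0$ and class $D$. They carry $m_v(\alpha)$ unordered marked points of contact $v$, and ordered marked points $x_1,\dots,x_{r-1}$ of contact order zero. Nodes and marked points are called *special*.

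We use three facts from [Ch], [AC], [GS], together with the deformation theory of [K, §3].

**(L1)** $\mathcal M$ is a proper Deligne–Mumford stack with a fine saturated logarithmic structure. This structure is trivial exactly on the locus of marked maps $\mathbb P^1\to S$ of type $\alpha$.

**(L2)** A point of $\mathcal M$ determines an integer *$E$-slope* at each special point of each component $Y_w$, for each component $E$ of $B$. These have the following properties.

* The two slopes at a node are opposite, and the slope at a marked point is its contact order with $E$.
* The $E$-slopes on $Y_w$ add up to $(E\cdot f_*Y_w)$.
* If $f(Y_w)\not\subset E$, then $f^*E|_{Y_w}$ is the sum of the special points weighted by their slopes.

A *tropical solution* consists of lengths $\ell_e\ge0$ for the nodes and heights $h_E(w)\ge0$, with $h_E(w)=0$ unless $f(Y_w)\subset E$. At a node $e$ joining $Y_w$ to $Y_{w'}$, the difference $h_E(w')-h_E(w)$ must equal $\ell_e$ times the $E$-slope on $Y_w$. There is a solution with all lengths and all permitted heights positive. The characteristic monoid of $\mathcal M$ at the point is dual to the monoid of integral solutions.

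**(L3)** Let $\mathcal N^\bullet=[T_Y^{\log}\to f^*T]$, in degrees $-1,0$. If $\mathbb H^1(\mathcal N^\bullet)=0$, then $\mathcal M$ is logarithmically smooth at $f$. Its logarithmic tangent space there is $\mathbb H^0(\mathcal N^\bullet)$, of dimension $2r-1$.

Let $\mathcal M_p\subset\mathcal M$ be defined by $f(x_i)=p_i$. Let $\Gamma$ be the closure in $\mathcal M_p$ of the locus of free maps of type $\alpha$; it is a complete curve, or empty. We have a universal curve $\mathcal Y\to\Gamma$ and a map $\pi:\mathcal Y\to S$. Let $A_i\subset\mathcal Y$ be the section $x_i$, and let $\Sigma_v$ be the divisor of marked points of contact $v=(E,k)$. For $L,M\in\operatorname{Pic}S$, the definitions give
$$
\begin{gathered}
(\pi^*L\cdot\pi^*M)=N(\alpha)(L\cdot M),\qquad (\pi^*L\cdot\Sigma_v)=N_v(\alpha)(L\cdot E),\\
(\pi^*L\cdot A_i)=0,\qquad (A_i\cdot A_j)=0\quad(i\ne j).
\end{gathered}\tag{1}
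$$

### 2.3. Outline of the method

We will compute the products in (1) a second time, using the following form of the Néron–Severi calculation of [CH2].

**Lemma 2.** *Consider a generically smooth family of nodal curves of genus $0$ over a smooth complete curve. Let its local equation at a node $e$ of a fiber be $uu'=\theta^{\ell_e}$, where $\theta$ is a local parameter on the base. If $\mathcal L,\mathcal L'$ have degree zero on the fibers, then*
$$(\mathcal L\cdot\mathcal L')=-\sum_e\ell_e\,\mathcal L(e)\,\mathcal L'(e),$$
*where $\mathcal L(e),\mathcal L'(e)$ are the degrees on a chosen one of the two sides into which $e$ cuts its fiber.*

*Proof.* Resolving the total space replaces $e$ by $\ell_e$ nodes with the same degrees on their sides. So assume all $\ell_e=1$. The bundles are represented by sums $\sum a_wY_w$ and $\sum a'_wY_w$ of components of fibers. Their product is $-\sum(a_{w'}-a_w)(a'_{w'}-a'_w)$, summed over the nodes $Y_w\cap Y_{w'}$. Finally, $a_{w'}-a_w$ is the degree of $\mathcal L$ on the side containing $Y_w$. ∎

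For the stack $\Gamma$, we apply the lemma on a smooth finite cover of each component and divide by the degree of the cover. It remains to find the reducible fibers, their number, and the integers $\ell_e$.

## 3. The reducible fibers

In this section we assume:

**(C)** No irreducible curve outside $B$ of degree at most $\deg D$ passes through a corner.

This can be achieved by blowing up corners. Indeed, the intersection multiplicities $(a,b)$ of a branch of such a curve with the two components at a corner are bounded. Each blow-up either lowers $a+b$ or moves the branch off the corners.

Call a point of $\mathcal M$ *good* if every component that is neither contracted nor mapped into $B$ is free. In Section 4 we will arrange that only good points contribute.

### 3.1. The four kinds of fiber

A *bridge* is a finite map $Z\to B$, where $Z$ is a connected nodal curve of arithmetic genus $0$, such that:

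* each component $Z_w$ covers a component $E_w$ of $B$, with degree $d_w$, and is unramified away from the corners;
* each node of $Z$ lies over a corner, and its two branches go to the two different components of $B$ there.

We mark every smooth point of $Z$ lying over a corner. If it lies on $Z_w$ over $E_w\cap E$ with ramification index $k$, its contact is $(E,k)$. Let $[Z]\in\Lambda$ be $\sum d_wE_w$ plus the sum of these contacts.

Fix the dual tree of $Z$, with legs for the marked points, decorated by the $E_w$, the $d_w$, the corners and the ramification indices. The weighted number of bridges with this tree is a product of genus zero Hurwitz numbers, divided by the number of automorphisms of the decorated tree. There is one factor for each $w$, and it counts covers with the preimages of the corners labelled.

In the following list, $X_i$ denotes a member of some $V(\alpha_i)$. The points $x_j$ lie on the $X_i$ and map to the $p_j$. Contact points of $X_i$ not used for attaching are marked.

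**Type J.** Two curves $X_1,X_2$ meet at a point outside $B$. Here $\alpha=\alpha_1+\alpha_2$.

**Type P.** Two curves $X_1,X_2$ are attached, at points of contact $v_i=(E,k_i)$, to a component $Z$ contracted to a smooth point of $B$. This component has one marked point, of contact $(E,k_1+k_2)$. Here
$$\alpha=(\alpha_1-v_1)+(\alpha_2-v_2)+(E,k_1+k_2).\tag{2}$$

**Type Q.** One curve $X_1$ is attached to a component that is contracted to a smooth point of $B$ and has two marked points.

**Type Z.** Curves $X_1,\dots,X_t$, with $t\ge0$, are attached to a bridge $Z$. The curve $X_i$ meets $Z_{w_i}$ at a point of contact $v_i=(E_{w_i},k_i)$. For a node $e$ of $Y$ lying on $Z_w$, let $a(w,e)$ be the intersection multiplicity with $E_w$ of the *other* branch at $e$. This is $k_i$ at an attaching node, and a ramification index otherwise. We require
$$\alpha=[Z]+\sum_i(\alpha_i-v_i),\qquad \sum_{e\in Z_w}a(w,e)=-d_wE_w^2\quad\text{for all }w.\tag{3}$$

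In type P we likewise put $E_w=E$ and $a(w,e)=k_i$ at the two nodes. For a node $e$ of a curve of type J, P or Z, define
$$c(e)=\prod_{e'\ne e}a(w(e'),e'),$$
where $w(e')$ is the component at $e'$ lying on the same side as $e$. In type J the product is empty and $c(e)=1$.

### 3.2. The classification

**Lemma 3.** *At a good point, $\mathcal M$ is logarithmically smooth, and all nearby maps of type $\alpha$ are free.*

*Proof.* Let $\mathcal N$ be the cokernel of $T^{\log}_Y\to f^*T$. We first check that its restriction to each component is generically generated by global sections.

On a free component this holds by definition. On a contracted component $f^*T$ is trivial. On a component covering $E=\{y=0\}\subset B$, use the canonical section $y\partial_y$ of $T|_E$. It generates $\mathcal N$ generically, because the cover is generically étale.

Now let $x$ be a smooth point of $Y$, and suppose that $\mathcal N\to\omega_Y(x)$ is a nonzero homomorphism. Let $Y'$ be a connected component of the support of its image. On $Y'$ the homomorphism takes values in $\omega_{Y'}\otimes\mathcal O_Y(x)$. Since $Y'$ is a tree, this bundle has negative degree on some component: either $Y'$ is irreducible, or it has an end component not containing $x$. This contradicts generic generation.

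By duality $H^1(\mathcal N(-x))=0$. Hence $\mathbb H^1(\mathcal N^\bullet)=H^1(\mathcal N)=0$, and (L3) applies. The vanishing of $H^1(\mathcal N(-x))$ persists nearby, and for a map of type $\alpha$ it is equivalent to freeness. ∎

**Proposition 4.** *Let $f$ be a good point of $\mathcal M_p$ with reducible source. Near $f$, the stack $\mathcal M_p$ coincides with $\Gamma$ and is a smooth curve. The characteristic monoid at $f$ is $\mathbb N$, and its generator gives a local parameter on $\Gamma$. The underlying map is of type J, P, Q or Z.*

*Proof.* In the open set where $\mathbb H^1(\mathcal N^\bullet)=0$, the stratum with characteristic monoid of rank $\rho$ is smooth of dimension $2r-1-\rho$. The general point $p\in S^{r-1}$ is a regular value of evaluation on every stratum. Since $Y$ has a node, it follows that $\rho=1$ at $f$, and that $\mathcal M_p$ is a smooth curve transverse to this stratum. Lemma 3 shows that it lies in $\Gamma$. It also follows that
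$$W=\ker\Bigl(\mathbb H^0(\mathcal N^\bullet)\to\bigoplus T_{p_i}S\Bigr)$$
has dimension one.

By (L2) the tropical solutions form a ray. Let $Z$ be the union of the components mapped into $B$. The length of a node with all slopes zero can be varied freely. The heights on any connected component of $Z$ can be rescaled, together with the lengths of the nodes on it.

If $Z$ is empty, there is therefore exactly one node. Neither component is contracted, because the $p_i$ are distinct. This is type J.

Otherwise $Z$ is connected, and every node has a nonzero slope. So each remaining component $X_i$, $1\le i\le t$, has a single node $z_i$, which lies on $Z$. It meets $B$, so it is not contracted. By goodness and (C) it belongs to some $V(\alpha_i)$.

The complex $\mathcal N_Z^\bullet=\mathcal N^\bullet|_Z(-\sum z_i)$ is a subcomplex of $\mathcal N^\bullet$. The quotient $\bigoplus\mathcal N^\bullet|_{X_i}$ has no $\mathbb H^{-1}$. Thus $\mathbb H^0(\mathcal N^\bullet_Z)$ injects into $W$, and
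$$\dim\mathbb H^0(\mathcal N_Z^\bullet)\le1.\tag{4}$$

Suppose a component of $Z$ is contracted to a smooth point of $B$. Its height can be varied alone, by adjusting the adjacent lengths, so it is all of $Z$. Let $n\geq3$ be the number of its special points. The differential takes values in the line spanned by $y\partial_y$, so
$$\mathcal N^\bullet_Z=\mathcal O(-t)\oplus[\mathcal O(2-n-t)\to\mathcal O(-t)].$$
The second summand has Euler characteristic $n-2$. By (4), $n=3$. The slopes on $Z$ add up to zero, so there is at least one node and at least one marked point. This is type P or Q.

In the remaining case, every component of $Z$ covers a component of $B$ or is contracted to a corner. Let $n_w$ count the special points of $Z_w$ other than the $z_i$. Riemann–Roch gives
$$\chi(\mathcal N_Z^\bullet)=1+\sum_w\epsilon_w,\qquad \epsilon_w=n_w-2-\bigl((K_S+B)\cdot f_*Z_w\bigr).$$
By (C), no $z_i$ lies over a corner. So $\epsilon_w\ge1$ for a contracted component, by stability.

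On a covering component, every point over a corner is special by (L2). By Riemann–Hurwitz, $\epsilon_w$ is then the total ramification away from the corners, plus the number of special points away from the corners other than the $z_i$.

Inequality (4) forces every $\epsilon_w$ to vanish. Thus no component is contracted, and all ramification points, nodes and marked points of $Z$ lie over corners.

At a point of $Z_w$ over $E_w\cap E$, the $E$-slope is the ramification index $k>0$. If the point is marked, its contact is therefore $(E,k)$. If it is a node, the adjacent component has positive $E$-height and so covers $E$. Hence $Z$ is a bridge. Adding the $E_w$-slopes on $Z_w$ gives (3). ∎

### 3.3. The local structure

Conversely, every curve of type J, P or Z occurs. We count its logarithmic lifts in the manner of Nishinou and Siebert [NS].

**Lemma 5.** *A reducible marked map of type J, P or Z has a finite positive number $\nu$ of basic logarithmic lifts. Each is a point of $\Gamma$. At each of them the node $e$ has equation $uu'=\theta^{\ell_e}$, where*
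$$\nu\,\ell_e=c(e).$$

*Proof.* In type J there is one lift, and $\ell_e=1$.

In the other cases the slopes are determined by the marked map. Writing $h_w=h_{E_w}(w)$, the tropical equations are
$$h_w=a(w,e)\,\ell_e\qquad(e\in Z_w).$$
Since $Z$ is a connected tree, their solutions form a ray. Let $(h_w,\ell_e)$ be its primitive integral point. Basic lifts are the lifts over the standard logarithmic point, with generator $\theta$, that have these heights and lengths.

Choose coordinates $u,u'$ on the branches at each node. The logarithmic structure of $Y$ is specified by constants $\tau_e\in\mathbb C^*$, through the relations $\tilde u\tilde u'=\tau_e\theta^{\ell_e}$ between the lifts of the coordinates.

On $Z_w$, away from its special points, the equation of $E_w$ must pull back to $\theta^{h_w}g_w$. Here $g_w$ is a rational section of $f^*\mathcal O(E_w)|_{Z_w}$ whose divisor is given by the $E_w$-slopes. The slopes add up to the degree of this bundle. So such a section exists, and it is unique up to a scalar $\sigma_w\in\mathbb C^*$. There are no other choices, and no conditions at the marked points.

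At a node $e\in Z_w$, let $u'$ be the coordinate on the other branch. The equation of $E_w$ must pull back to a unit times $\tilde u'^{\,a(w,e)}$. This unit is prescribed by $f$ on one branch, and by $g_w$ and $\tau_e$ on the other. Equating its two values at the node gives
$$\sigma_w=\gamma_{w,e}\,\tau_e^{\,a(w,e)},\tag{5}$$
with nonzero constants $\gamma_{w,e}$.

Isomorphism classes of lifts are thus the solutions of (5) modulo rescaling of $\theta$. Rescaling acts with weights $(h_w,\ell_e)$, hence freely.

Fix a node $e$, set $\tau_e=1$, and solve (5) outward along the tree. Each $\sigma_w$ is determined, and each further node $e'$ offers $a(w(e'),e')$ values of $\tau_{e'}$. This gives $c(e)$ solutions, of which each orbit contains $\ell_e$. The lifts are good, so Proposition 4 gives the remaining assertions. ∎

### 3.4. The number of fibers

Write $r_i=r(\alpha_i)$, and let $D_i$ be the class of $\alpha_i$. Omit the markings $x_j$ for a moment. Then $\mathcal N^\bullet$ has degree $r-1$ on $Y$. Its degree on $X_i$ is $r_i$ in type J, and $r_i-1$ otherwise. Its degree is $1$ on the contracted component in types P and Q, and $t$ on a bridge. Therefore
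$$\sum r_i=r-1\ \text{ in types J, Q, Z},\qquad r_1+r_2=r\ \text{ in type P}.$$
Since every $r_i\ge1$, we always have $r_i<r$.

The curve $X_i$ contains at most $r_i$ of the general points. So in types J, Q and Z it contains exactly $r_i$. In type P we label the curves so that $X_1$ contains $r_1$ points and $X_2$ contains $r_2-1$. Then $X_1$ meets $E$ at a general point, through which $X_2$ must pass. In every case *each $X_i$ is a general member of a component of $V(\alpha_i)$*.

By Lemma 1, the two curves in type J meet transversally in $(D_1\cdot D_2)$ points, none of them marked or on $B$. In type Z the attaching points have distinct general images in $B$, and the $i$-th has $d_{w_i}$ preimages on $Z_{w_i}$.

To a side of a node $e$ we attach the pair $(\beta,s)$. Here $\beta\in\Lambda$ is the class of that side plus the contacts of its marked points, and $s$ is the number of $x_j$ on it. Let $\phi(\beta,s)$ be a function with $\phi(\beta,s)=\phi(\alpha-\beta,r-1-s)$, and write $\phi(e)$ for its value on either side.

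By Lemma 5, the weighted sum of $\ell_e\phi(e)$ over all nodes of fibers of types J, P and Z is
$$\Delta(\phi)=\Delta_J+\Delta_P+\Delta_Z,$$
where
$$\Delta_J=\frac12\sum_{\alpha_1+\alpha_2=\alpha}\binom{r-1}{r_1}(D_1\cdot D_2)\,N(\alpha_1)N(\alpha_2)\,\phi(\alpha_1,r_1),$$

$$\Delta_P=\sum\binom{r-1}{r_1}m_{v_1}(\alpha_1)N(\alpha_1)N_{v_2}(\alpha_2)\Bigl[k_2\,\phi(\alpha_1-v_1,r_1)+k_1\,\phi(\alpha_2-v_2,r_2-1)\Bigr],$$

$$\Delta_Z=\sum_Z\sum_{t\ge0}\frac1{|\mathrm{Aut}\,Z|\;t!}\sum\binom{r-1}{r_1,\dots,r_t}\Bigl(\prod_{i=1}^t d_{w_i}m_{v_i}(\alpha_i)N(\alpha_i)\Bigr)\sum_e c(e)\phi(e).$$

The sum in $\Delta_P$ runs over the $E,k_1,k_2,\alpha_1,\alpha_2$ satisfying (2). In $\Delta_Z$, the first sum runs over isomorphism classes of bridges, and the unlabelled sum runs over sequences $(w_i,k_i,\alpha_i)_{i\le t}$ satisfying (3). All these sums are finite.

## 4. The general recursion

### 4.1. The choice of boundary

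Let $\alpha$ be a type on a pair $(S,B)$. A *limit* is a stable map to $S$ that is a limit of members of $V(\alpha)$ through the general points $p$. It is *broken* if at least two components of its source are not contracted. By properness, the limits are exactly the stable maps to $S$ induced by the points of the curve $\Gamma$ formed on any enlargement.

An enlargement $(S',B')$ is *sufficient* for $\alpha$ if it satisfies (C) and none of its rigid curves occurs in a broken limit.

Adding a rigid curve to the boundary can make other curves rigid, so the existence of a sufficient enlargement needs proof. Fix $d\ge1$, and construct a tower of pairs $(S_j,B_j)$ as follows.

* Obtain $(S_0,B_0)$ from $(S,B)$ by blowing up corners until (C) holds in degree $d$.
* Obtain $(S_{j+1},B_{j+1})$ by adjoining to $B_j$ the finitely many rigid curves of $(S_j,B_j)$ of degree less than $d$. Then blow up until the boundary has simple normal crossings, all its components have negative self-intersection, and (C) holds in degree $d$.

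**Proposition 6.** *Let $\alpha$ be a type of degree less than $d$ on $(S_j,B_j)$. Then $(S_{j+d},B_{j+d})$ is sufficient for $\alpha$. If $B=\emptyset$ and $j=0$, the same holds for $\alpha$ of degree $d$.*

*Proof.* In both cases the image of a broken limit has at most $d$ components outside $B_j$, each of degree less than $d$. If each of the next $d$ steps of the tower adjoins one of them, they all lie in $B_{j+d}$, and we are done.

Otherwise some step, say from $B_i$ to $B_{i+1}$, adjoins none. The components outside $B_i$ are then free on $(S_i,B_i)$, so the limit comes from a good point for that pair. By Proposition 4 and Section 3.4, each of these components passes through a general point of the surface or of a component of $B_i$. It is therefore not one of the finitely many rigid curves of degree less than $d$ on $(S_{j+d},B_{j+d})$. ∎

### 4.2. The formulas

**Theorem.** *Let $(S,B)$ be any pair, and let $\alpha$ be a type with class $D$ and $r=r(\alpha)\ge1$. Then $\alpha$ has a sufficient enlargement. Form the sum $\Delta$ of Section 3.4 on any such enlargement, and let $L,M\in\operatorname{Pic}S$.*

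*(a) If $(L\cdot D)=0$, then*
$$L^2\,N(\alpha)=-\Delta\bigl((L\cdot\beta)^2\bigr).$$

*(b) If $(L\cdot D)=0$ and $v=(E,k)$ is a contact of $(S,B)$, then*
$$
\begin{aligned}
(M\cdot D)(L\cdot E)\,N_v(\alpha)={}&m_v(\alpha)(L\cdot M)\,N(\alpha)\\
&+\Delta\Bigl((L\cdot\beta)\bigl[m_v(\alpha)(M\cdot\beta)-m_v(\beta)(M\cdot D)\bigr]\Bigr).
\end{aligned}
$$

*(c) For arbitrary $L$, put $b=(L\cdot\beta)$, $b'=(L\cdot D)-b$ and $s'=r-1-s$. Then*
$$(r-1)(r-2)\,L^2\,N(\alpha)=\Delta\bigl(2ss'bb'-s(s-1)b'^2-s'(s'-1)b^2\bigr).$$

*Every type $\alpha_i$ contributing to $\Delta$ has $r(\alpha_i)<r$.*

*Proof.* A sufficient enlargement is given by Proposition 6 with $d>\deg D$. Form $\Gamma$ on any sufficient enlargement, and apply Lemma 2 to the following pairs of classes, all of degree zero on the fibers:

* for (a), $\pi^*L$ and $\pi^*L$;
* for (b), $\pi^*L$ and $m_v(\alpha)\pi^*M-(M\cdot D)\Sigma_v$;
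* for (c), $\pi^*L-(L\cdot D)A_i$ and $\pi^*L-(L\cdot D)A_j$, summing over ordered pairs $i\ne j$.

By (1), we obtain the three formulas with $\Delta(\phi)$ replaced by the sum of $\ell_e\phi(e)$ over the nodes of all fibers.

Suppose a fiber induces a limit that is not broken. Then each of its nodes has a side that is contracted in $S$. On this side $(L\cdot\beta)=0$ and $s\le1$, so all three functions $\phi$ vanish. This applies in particular to type Q.

All other fibers are good, by sufficiency. By Proposition 4, only types J, P and Z contribute, and their sum is $\Delta(\phi)$. The last assertion was proved in Section 3.4. ∎

**Corollary 7.** *Let $S$ be any smooth projective rational surface, and let $D$ be a class with $r=r_0(D)\ge1$ and degree $d$. Assume that $S$ has Picard number at least three; this can be arranged by blowing up points, which does not change $N(D)$. Form the tower of Section 4.1 over $(S,\emptyset)$. Then (a) and (b) compute $N(D)$ from Hurwitz numbers of genus zero and the classes of the components of $B_1,\dots,B_{dr}$ in the Picard lattices of the tower. No initial values are needed.*

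*Proof.* Since the Picard number is at least three, any class is orthogonal to some $L$ with $L^2\neq0$. So (a) determines $N(\alpha)$. A boundary component $E$ has $E^2<0$, so it is not proportional to the class of a type. We can therefore choose $L$ in (b) with $(L\cdot E)\ne0$, and take $M=H$. So (b) determines $N_v(\alpha)$.

Apply (a) to $D$ on $(S_d,B_d)$. A term containing a type of degree $d$ comes from an unbroken limit and vanishes. The remaining types have degree less than $d$ and dimension at most $r-1$. By Proposition 6, we can apply (a) and (b) to them on $(S_{2d},B_{2d})$, and so on. The dimension drops at each step. When it is one, $\Delta$ is a sum over bridges with $t=0$ and contains no unknown numbers. ∎

## 5. Particular surfaces

### 5.1. Hirzebruch surfaces

Let $S=\mathbb F_n$ with $n\ge1$. Let $E$ be the negative section, $F$ a fiber, and $C=E+nF$. Take $B=E$.

The connected group $\operatorname{Aut}S$ is transitive on $S\setminus E$, so by Lemma 1(a) there are no rigid curves. There are no corners either, so $(S,E)$ is sufficient for every type. The only bridge is $E$ itself. The second condition in (3) reads $k_1+\dots+k_t=n$, and the $i$-th node has weight $\prod_{j\ne i}k_j$.

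Let $n=3$, and take all contacts transverse. Type P does not occur. The partitions $(3)$, $(2,1)$ and $(1,1,1)$ give the fibers called G, K or K′, and H in [CH2]. Formula (c) with $L=C$ is the main theorem of that paper.

*Example.* Take $D=2C$ on $\mathbb F_3$, so that $r=9$, and use (a) with $L=E$. Sections in $|C+kF|$ with a single contact of order $k$ have $N=k$, since they form a cone over a rational normal curve of degree $k$. Type J contributes zero, and the three partitions give
$$3N(2C)=3\cdot9+8\cdot2\cdot(1\cdot4+2\cdot1)+\binom82\cdot3=207 .$$
Thus $N(2C)=69$, as in [CH2].

### 5.2. Surfaces with a vector field

**Corollary 8.** *If $H^0(S,T_S)\ne0$, then $(S,\emptyset)$ has an enlargement $(S',B')$ with no rigid curves. The recursion for every $D$ takes place on corner blow-ups of this one pair.*

This covers all toric surfaces, and all rational surfaces with a nontrivial action of $\mathbb G_m$ or $\mathbb G_a$.

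*Proof.* The linear algebraic group $\operatorname{Aut}^0S$ contains a subgroup $G\cong\mathbb G_m$ or $\mathbb G_a$. After blowing up fixed points, the rational quotient by $G$ becomes a morphism to $\mathbb P^1$ whose general fiber is a smooth orbit closure.

An invariant curve not contained in a fiber is fixed pointwise, so there are finitely many such curves. Let $B'$ consist of these curves and a nonempty finite set of fibers, including all that are singular or not transverse to their union. Blow up to obtain simple normal crossings.

By Lemma 1(a), a rigid curve would be invariant under $G$. But an invariant curve outside $B'$ is a smooth fiber transverse to $B'$, and is free.

Under a corner blow-up, $T$ pulls back to the new logarithmic tangent bundle, so no rigid curves appear. Every component of $B'$ has a corner. Hence corner blow-ups suffice to achieve (C), negative self-intersections, and Picard number at least three. ∎

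### 5.3. What cannot be left out

We first show that any solution of the problem of Section 1.1 computes all Hurwitz numbers of genus zero.

**Proposition 9.** *Let $\mu^1,\dots,\mu^q$ be partitions of $a$ with $n=(q-2)a+2$ parts in all. Let $h$ be the weighted number of covers $\mathbb P^1\to\mathbb P^1$ of degree $a$ with these profiles over distinct points $b_1,\dots,b_q$. There are a rational surface with a $\mathbb G_m$-action and a class $D$ on it such that $N(D)=a^{n+1}h$.*

*Proof.* Use coordinates $(x,y)$ on $\mathbb P^1\times\mathbb P^1$. For each $j$, blow up $(b_j,0)$. Then blow up, $a-1$ times, the point where the newest exceptional curve meets the strict transform of $x=b_j$. Along the $k$-th exceptional curve $G_{j,k}$, the functions $x-b_j$ and $y$ vanish to orders $k$ and $1$. Scaling of $y$ lifts to this surface.

Let $D$ be the class on which $x$ and $y$ have degrees $a$ and $n$, and for which $(D\cdot G_{j,k})$ is the number of parts of $\mu^j$ equal to $k$. Then $r_0(D)=2a+2n-qa-1=n+1$.

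A map of class $D$ transverse to the $G_{j,k}$ is a cover $x$ with the given profiles, together with a function $1/y$ whose poles are simple and are exactly the $n$ points over the $b_j$. These functions form a dense open set in a vector space of dimension $n+1$. Given the cover and $n+1$ general points of the surface, there are $a^{n+1}$ choices of preimages of their $x$-coordinates. Interpolation then determines $1/y$ uniquely. ∎

*Example: the negative curves do not determine $N(D)$.* Let $S$ be the plane blown up at nine very general points of a nodal cubic $R$. Let $S^*$ be the plane blown up at nine very general points.

On either surface, restriction to the cubic is injective on $K^\perp$. So the cubic is the only irreducible curve with $(K\cdot X)\ge0$. By Riemann–Roch and adjunction, the classes of negative curves on both surfaces are exactly those with $X^2=(K\cdot X)=-1$.

Let $F$ be the class of lines through the first point, and put $D=F-K$, so that $r_0(D)=1$. On $S$, join the normalization of $R$ to the member of $|F|$ through a general point $p$. There are two ways to do this. For both immersions, the normal bundle twisted by $-p$ has degrees $(-1,0)$ on the two components, and so has no cohomology.

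These two maps therefore deform uniquely with $(S,p)$, as do the $N_S(D)$ irreducible curves. On $S^*$ they become irreducible, because the anticanonical curve there is not rational. Hence
$$N_{S^*}(D)\ge N_S(D)+2 .$$

*Example: one step of the tower is not enough.* Take two general conics $E_1,E_2$. Blow up their four common points and four more general points on each. Let $\lambda$ be a common tangent line, and put $D=E_1+E_2+2\lambda$, so that $r_0(D)=1$.

Blow up each point of tangency twice. This gives a $(-2)$-curve $G_i'$ and a $(-1)$-curve $G_i$ meeting $\lambda$, $G_i'$ and $E_i$. Now $\lambda^2=-3$ and $E_i^2=-6$. Take these seven curves as the boundary.

Cover $G_i$ by $z\mapsto z^3(2-z^3)$, with profiles $(3,1,1,1)$, $(2,2,2)$ and $(6)$ over its corners with $\lambda$, $G_i'$ and $E_i$. Attach a copy of $E_i$ at the point of index six, and a copy of $G_i'$ at each point of index two. Join the two points of index three by the double cover of $\lambda$ branched at its corners.

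This bridge satisfies (3) with $t=0$. The construction in Lemma 5 and the smoothing given by Lemma 3 do not use (C). So $E_1+E_2+2\lambda$ is a limit of irreducible rational curves in $|D|$. A sufficient boundary must contain $E_1$ and $E_2$, and then also $\lambda$, which does not move as a common tangent. Yet $\lambda$ is free on the original surface.
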